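\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eop}{\hfill$\Box$\vskip 4mm}
\begin{document}
\title{In genus at least three, two intersecting reducing slopes lie in a once-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a boundary component, of genus at least two, of a simple 3-manifold $M$. A slope on $F$ is reducing if a 2-handle attached along it makes $M$ reducible. Two separating, reducing slopes are known to be disjoint. We treat slopes that need not separate. Suppose that two reducing slopes intersect and do not span $H_1(M;\Q)$. The second condition is automatic if $g(F)\geq3$, if $\partial M$ is disconnected, or if one of the slopes separates. We prove that the slopes lie in a once-punctured torus, and that their distance is 1 unless the boundary of this torus is also reducing. This is sharp in every genus. In the remaining genus two case we prove only that all intersection points have the same sign.
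\end{abstract}

\section{Introduction}

All 3-manifolds below are compact, connected and orientable. Such a manifold is \emph{simple} if it is irreducible and $\partial$-irreducible and every incompressible annulus or torus in it is $\partial$-parallel.

Let $F$ be a boundary component of a 3-manifold $M$. A \emph{slope} is an essential simple closed curve on $F$, up to isotopy. The \emph{distance} $\Delta(\alpha,\beta)$ of two slopes is their geometric intersection number. We write $M(\alpha)$ for $M$ with a 2-handle attached along $\alpha$; if $F$ is a torus we also fill in the resulting sphere, so that $M(\alpha)$ is a Dehn filling. The slope $\alpha$ is \emph{reducing} if $M(\alpha)$ is reducible. For simple $M$ the following is known.

(1) If $F$ is a torus, two reducing slopes have distance at most 1, by Gordon and Luecke [GL].

(2) Let $g(F)\geq2$. Scharlemann and Wu [SW, Theorem 4.2] showed that if $M(\beta)$ is reducible and $M(\alpha)$ is $\partial$-reducible, then $\alpha$ and $\beta$ are disjoint or lie in a common once-punctured torus in $F$.

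(3) Let $g(F)\geq2$, and let $\alpha$ and $\beta$ be reducing slopes which \emph{both separate} $F$. Zhang, Qiu and Li [ZQL] proved that $\Delta(\alpha,\beta)\leq4$. Qiu and Zhang [QZ] lowered the bound to 2, and Guo [Gu] recently lowered it to 0. When $g(F)=2$, Taylor [T] obtained the bound 0 assuming only that one of the slopes separates.

Our main result removes the separating hypothesis from (3).

\medskip
{\bf Theorem 1.} \ {\it Let $M$ be a simple 3-manifold, and let $\alpha$ and $\beta$ be reducing slopes on a component $F$ of $\partial M$ with $g(F)\geq2$. Assume that $\Delta(\alpha,\beta)>0$ and that $[\alpha]$, $[\beta]$ do not span $H_1(M;\Q)$. Then $\alpha$ and $\beta$ can be isotoped into a once-punctured torus $T\subset F$. Furthermore, either $\Delta(\alpha,\beta)=1$ or $\partial T$ is a reducing slope.}

\medskip
The next two statements have no homological hypothesis. In both, $M$ is simple and $g(F)\geq2$.

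\medskip
{\bf Corollary 2.} \ {\it A separating, reducing slope on $F$ has distance $0$ from every reducing slope on $F$.}

\medskip
{\bf Theorem 3.} \ {\it The distance between any two reducing slopes on $F$ equals the absolute value of their algebraic intersection number.}

\medskip
{\bf Comments on Theorem 1.}

{\bf 1.} \ The first Betti number $b_1(M)$ is at least the sum of the genera of the components of $\partial M$. So the homological hypothesis can fail only when $\partial M=F$, $g(F)=b_1(M)=2$ and both slopes are non-separating. We expect Theorem 1 to hold in that case too, but we have not proved it. There we obtain only Theorem 3.

{\bf 2.} \ Both alternatives occur for every $g=g(F)\geq2$. Let $Z$ be a 3-manifold with no boundary spheres and at least three boundary components, among them a torus $T_0$ and a different surface $G$ of genus $g-1$. By Lemma 3.1 there is an arc from $T_0$ to $G$ whose exterior $M$ is simple. Tubing $T_0$ to $G$ gives a component $F$ of $\partial M$ of genus $g$, and $b_1(M)\geq3$. The meridian of the arc bounds the once-punctured torus $T=T_0\cap F$. We have $M(\partial T)=Z$, and $M(\alpha)=Z(\alpha)$ for every non-separating $\alpha\subset T$ by Lemma 3.3.

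If $Z=(T_0\times I)\,\#\,(G\times I)$, then $\partial T$ and all these $\alpha$ are reducing. So the distance is unbounded in the second alternative, as is noted in [ZQL].

For the first alternative, take a simple manifold bounded by two tori $T_0$, $T_1$ and having reducing slopes $\alpha,\beta\subset T_0$ at distance 1; see [GLi] and [EW]. Glue to $T_1$ a simple manifold bounded by two tori and $G$. The result $Z$ is irreducible, while $Z(\alpha)$ and $Z(\beta)$ are reducible by Lemma 3.2. Thus $\Delta(\alpha,\beta)=1$ and $\partial T$ is not reducing.

{\bf 3.} \ Outside the case in Comment 1, Theorem 1 proves both conjectures of [SW] for pairs of reducing slopes. Conjecture 1 there predicts the once-punctured torus. Conjecture 2 predicts distance at most 5 for basic slopes, and Theorem 1 gives at most 1. We do not address the conjecture in [QZ] on pairs of $\partial$-reducing slopes.

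{\bf 4.} \ The proof uses none of the bounds in (3). We regard $\alpha$ as a knot in $M(\beta)$. The trivial surgery on this knot is reducible, and so is the surgery along the framing given by $F$. If $\alpha$ and $\beta$ do not lie in a once-punctured torus, the knot exterior is irreducible and atoroidal, and this contradicts a theorem of Gabai [Ga]. The description of a surface-framed surgery as a union of two handle additions is classical. The reduction to toral boundary follows an idea of Luecke [W, Remark 4.2]. The argument works with any compression body in place of the 2-handle along $\beta$; see Theorem 5.1. The genus two case of Theorem 3 is an application of Taylor's theorem and follows his method [T].

\section{Compression bodies}

In this paper a \emph{compression body} $C$ is a connected manifold obtained from $G\times[0,1]$ by attaching at least one 1-handle to $G\times1$. Here $G$ is a non-empty closed orientable surface with no sphere components. Put $\partial_-C=G\times0$ and $\partial_+C=\partial C-\partial_-C$. A \emph{meridian} of $C$ is a slope on $\partial_+C$ which bounds a disk in $C$.

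We use three standard facts: $C$ is irreducible, $\partial_-C$ is incompressible, and every incompressible torus in $C$ is parallel to a component of $\partial_-C$.

Let $\beta$ be a slope on a surface $F$ of genus at least two. Attaching a 2-handle to $F\times I$ along $\beta$ gives a compression body $C_\beta$ with $\partial_+C_\beta=F$. If $F\subset\partial M$, then $M(\beta)=M\cup_FC_\beta$. The surface obtained by cutting $F$ along $\beta$ is $G_0=G-{\rm int}(d_1\cup d_2)$, where the disks $d_1$ and $d_2$ are the feet of the 1-handle.

Suppose that a union $\mu$ of disjoint slopes meets $\beta$ minimally. An arc of $\mu\cap G_0$ with both ends on the same circle $\partial d_i$ is called a \emph{wave}. Joining its ends in $d_i$ gives a loop in $G$. The next lemma is well known.

\medskip
{\bf Lemma 2.1.} \ {\it (1) The loop of every wave is essential in $G$.

(2) A meridian of $C_\beta$ is either $\beta$ or the boundary of a once-punctured torus containing $\beta$.}

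{\bf Proof.} \ (1) Suppose that the loop of a wave $a$ at $d_1$ bounds a disk in $G$. By minimality this disk contains $d_2$. Hence $a$ cuts off from $G_0$ an annulus having $\partial d_2$ as one boundary circle. Every arc of $\mu\cap G_0$ with an end on $\partial d_2$ lies in this annulus. By minimality its other end is on $\partial d_1$. Counting also the ends of $a$, we find more endpoints on $\partial d_1$ than on $\partial d_2$. But both numbers equal $|\mu\cap\beta|$.

(2) Let $\mu$ be a meridian meeting $\beta$ minimally. Choose disks $D$ and $D_\beta$ bounded by $\mu$ and $\beta$ which meet in arcs only. If they meet at all, an outermost arc in $D$ gives a wave whose loop is null-homotopic in $G\times I$. This contradicts (1). So $\mu\subset G_0$, and $\mu$ bounds a disk in $G$. If this disk contains just one $d_i$, then $\mu$ is isotopic to $\beta$. If it contains both, then $\mu$ bounds a once-punctured torus containing $\beta$. \eop

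{\bf Lemma 2.2.} \ {\it Let $C$ be a compression body, and let $\alpha$ be a slope on $\partial_+C$ with positive distance from every meridian. Let $R\subset C$ be an incompressible annulus whose boundary curves lie in $\partial_+C$ and are isotopic to $\alpha$. Then $R$ is parallel to an annulus in $\partial_+C$.}

{\bf Proof.} \ Among all disks bounded by meridians choose one, $D$, which minimizes $|D\cap R|$. By hypothesis $\partial D$ meets $\partial R$. Since $R$ is incompressible, $D\cap R$ contains no circles. Suppose that some arc of $D\cap R$ is inessential in $R$. Surgery of $D$ along an outermost such arc gives two disks meeting $R$ less often, and one of them is bounded by a meridian. So all arcs of $D\cap R$ span $R$.

An outermost arc in $D$ now gives a $\partial$-compression of $R$, which turns $R$ into a disk $D'$. The curves $\partial R$ and $\partial D'$ bound a pair of pants $Y\subset\partial_+C$. As $\partial D'$ is disjoint from a copy of $\alpha$, it is not a meridian. It therefore bounds a disk $D''\subset\partial_+C$. This disk does not contain $Y$, because $\partial R$ is essential. The sphere $D'\cup D''$ bounds a ball, so $R$ is parallel to the annulus $Y\cup D''$. \eop

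\section{Dehn fillings}

We shall need simple manifolds with prescribed boundary.

\medskip
{\bf Lemma 3.1} (Myers [My, Theorem 1.1]). \ {\it Let $Z$ be a 3-manifold with no boundary spheres. Every non-empty compact proper 1-manifold in $Z$ is homotopic rel boundary to one with simple exterior.} \eop

Apply this to a two-component link in a handlebody. For every closed connected orientable surface $G$ of positive genus we obtain a simple manifold $U_G$ bounded by $G$ and two further tori.

\medskip
{\bf Lemma 3.2.} \ {\it Let $X$ be a reducible 3-manifold. Form $X^+$ by gluing connected 3-manifolds to $X$ along components of $\partial X$. If each of these manifolds contains a component of $\partial X^+$, then $X^+$ is reducible.}

{\bf Proof.} \ Let $S$ be a reducing sphere in $X$, and suppose that it bounds a ball in $X^+$. This ball is not contained in $X$, so it meets one of the attached manifolds. That manifold is connected and misses $S$, so it lies in the ball. The ball then contains a component of $\partial X^+$, which is impossible. \eop

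{\bf Lemma 3.3.} \ {\it Let $F\subset\partial M$ have genus at least two, and let $\alpha$ be a non-separating slope in a once-punctured torus $T\subset F$. Let $\hat T$ be the torus in $\partial M(\partial T)$ which contains $T$. Then $M(\alpha)$ is the Dehn filling of $M(\partial T)$ along $\alpha\subset\hat T$.}

{\bf Proof.} \ This filling is obtained from $M$ by attaching 2-handles along $\partial T$ and $\alpha$, and then a 3-ball. Attach the handle along $\alpha$ first. The curve $\partial T$ then bounds a disk in the boundary, so the other handle and the ball cancel. \eop

The two results on Dehn filling that we quote are the following.

\medskip
{\bf Lemma 3.4.} \ {\it Let $T_0$ be a torus component of the boundary of a 3-manifold $E$.

(1) {\rm(Gordon--Luecke [GL].)} If $E$ is irreducible, then any two reducing slopes on $T_0$ have distance at most $1$.

(2) {\rm(Gabai [Ga, Corollary 2.4]; see also [Go, Section 4].)} If $E$ is simple, $\partial E$ consists of tori and $H_2(E,\partial E-T_0;\Q)\neq0$, then there is at most one reducing slope on $T_0$.} \eop

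By duality, the homological condition in (2) says that the restriction map $H^1(E;\Q)\to H^1(T_0;\Q)$ is not injective.

\section{The exterior of a slope}

{\bf In this section, $M$ is simple, $F\subset\partial M$ has genus at least two, and $C$ is a compression body with $\partial_+C=F$. The slope $\alpha\subset F$ has positive distance from every meridian of $C$.}

\medskip
Put $N=M\cup_FC$. Let $V$ be a regular neighborhood of $\alpha$ in $N$ which meets $F$ in an annulus $A$. Set
$$E=N-{\rm int}\,V,\qquad T_0=\partial V,\qquad F_0=F-{\rm int}\,A.$$
The surface $F_0$ cuts $E$ into a copy of $M$ and a copy of $C$. So we may write $E=M\cup_{F_0}C$, where $T_0$ is the union of the two copies of $A$.

\medskip
{\bf Lemma 4.1.} \ {\it $E$ is irreducible, and $F_0$ and $\partial E-T_0$ are incompressible in $E$.}

{\bf Proof.} \ Since $\alpha$ is essential, a curve in $F_0$ which bounds a disk in $F$ also bounds one in $F_0$. Hence $F_0$ is incompressible in $M$. It is incompressible in $C$ because no meridian is disjoint from $\alpha$. Both $M$ and $C$ are irreducible. By an innermost circle argument, a reducing sphere for $E$, or a compressing disk for $\partial E-T_0$, could be made disjoint from $F_0$. Neither $M$ nor $C$ contains such a sphere or disk. \eop

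{\bf Lemma 4.2.} \ {\it Every incompressible torus in $E$ is $\partial$-parallel.}

{\bf Proof.} \ Let $R$ be such a torus, isotoped to meet $F_0$ minimally. If $R\cap F_0=\emptyset$, then $R$ lies in $M$ or in $C$. It is therefore parallel to a component of $\partial M-F$ or of $\partial_-C$, and we are done.

Assume that $R\cap F_0\neq\emptyset$. By Lemma 4.1 every circle of intersection is essential in both surfaces. So $F_0$ cuts $R$ into incompressible annuli $R_1,\dots,R_k\subset M$ and $R'_1,\dots,R'_k\subset C$.

\medskip
{\bf Claim 1.} \ Each $R_i$ is parallel in $M$ to an annulus $B_i\subset F$ containing $A$. Each $R'_j$ is parallel in $C$ to an annulus $B'_j\subset F$ containing $A$.

{\bf Proof.} \ As $M$ is simple, $R_i$ is parallel to an annulus $B_i\subset F$. Since $\partial B_i$ misses $A$, the annulus $B_i$ either contains $A$ or is disjoint from it. In the second case we could push $R_i$ across $B_i$ by an isotopy in $E$, reducing $|R\cap F_0|$. Hence $A\subset B_i$.

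It follows that every circle of $R\cap F_0$ is isotopic to $\alpha$ in $F$. By Lemma 2.2, $R'_j$ is parallel to an annulus $B'_j\subset F$. Minimality again gives $A\subset B'_j$. \hfill$\Box$(Claim 1)

\medskip
{\bf Claim 2.} \ Let $B$ be the closure of the component of $F-R$ which contains $A$. Then $B=B_i=B'_j$ for some $i$ and $j$.

{\bf Proof.} \ Choose $B_i$ minimal under inclusion. Suppose that its interior contains a boundary curve of some $R_l$. Then $R_l$ lies in the solid torus between $R_i$ and $B_i$, so both curves of $\partial R_l$ lie in ${\rm int}\,B_i$. They cobound an annulus there. Since $F$ is not a torus, this annulus is $B_l$, contrary to the choice of $B_i$. Thus ${\rm int}\,B_i$ misses $R$, and $B_i=B$. The same argument applies in $C$. \hfill$\Box$(Claim 2)

\medskip
The annuli $R_i$ and $R'_j$ of Claim 2 have the same boundary, so $R=R_i\cup R'_j$. Their regions of parallelism with $B$ together form a regular neighborhood of $\alpha$ in $N$. Hence $R$ is parallel to $T_0$. \eop

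Let $m\subset T_0$ be the meridian of $V$, and let $\lambda\subset T_0$ be the slope of the two curves $\partial F_0$. These slopes are distinct, and $E(m)=N$.

\medskip
{\bf Lemma 4.3.} \ {\it If $M(\alpha)$ is reducible, then so is $E(\lambda)$.}

{\bf Proof.} \ The curves $\partial F_0$ bound two disjoint meridian disks of the filling solid torus. These disks cut it into two 2-handles, one attached to $M$ along $A$ and the other attached to $C$ along $A$. Therefore
$$E(\lambda)=M(\alpha)\cup C(\alpha),$$
where the union is along the closed surface obtained by capping off $F_0$. The manifold $C(\alpha)$ is connected and contains $\partial_-C$, which is a non-empty part of $\partial E(\lambda)$. Now apply Lemma 3.2. \eop

Form $E^+$ from $E$ by gluing a copy of $U_G$ to each component $G$ of $\partial E$ of genus at least two. Then $\partial E^+$ consists of tori.

\medskip
{\bf Lemma 4.4.} \ {\it $E^+$ is simple.}

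{\bf Proof.} \ The gluing surfaces are incompressible on both sides and the pieces are irreducible, so $E^+$ is irreducible.

Isotope an incompressible torus to meet the gluing surfaces minimally. It cannot meet any $U_G$ in annuli, because they would be parallel into $G$. So it lies in $E$ or in some $U_G$. By Lemma 4.2 and the simplicity of $U_G$, it is parallel to a torus in the boundary of that piece. This torus is a component of $\partial E^+$.

Thus $E^+$ is irreducible and atoroidal, with toral boundary. If such a manifold contains an essential disk or annulus, then it is Seifert fibered. But $\pi_1(F)$ injects successively into $\pi_1(M)$, $\pi_1(E)$ and $\pi_1(E^+)$. So $E^+$ contains a closed incompressible surface of genus at least two, and a Seifert fibered manifold with non-empty boundary contains no such surface. \eop

\section{Proof of Theorem 1}

We first prove the version for compression bodies.

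\medskip
{\bf Theorem 5.1.} \ {\it Let $M$ be simple, and let $\alpha$ be a reducing slope on a component $F$ of $\partial M$ with $g(F)\geq2$. Let $C$ be a compression body with $\partial_+C=F$ such that $N=M\cup_FC$ is reducible. If $[\alpha]$ does not span $H_1(N;\Q)$, then $\alpha$ has distance $0$ from some meridian of $C$.}

{\bf Proof.} \ Suppose not. Then Section 4 applies, and $E^+$ is simple by Lemma 4.4.

\medskip
{\bf Claim 1.} \ The map $H^1(E^+;\Q)\to H^1(T_0;\Q)$ is not injective.

{\bf Proof.} \ If $E^+\neq E$, then $\partial E^+$ contains at least three tori. So $b_1(E^+)\geq3$, whereas $b_1(T_0)=2$.

If $E^+=E$, choose a non-zero class in $H^1(N;\Q)$ which vanishes on $\alpha$. Its restriction to $E$ is non-zero, since $\pi_1(E)\to\pi_1(N)$ is onto. It vanishes on $m$ and on $\lambda$, and hence on $T_0$. \hfill$\Box$(Claim 1)

\medskip
{\bf Claim 2.} \ Both $E^+(m)$ and $E^+(\lambda)$ are reducible.

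{\bf Proof.} \ The manifold $E(m)=N$ is reducible by hypothesis, and $E(\lambda)$ is reducible by Lemma 4.3. Each $U_G$ keeps two boundary tori after gluing, so Lemma 3.2 applies. \hfill$\Box$(Claim 2)

\medskip
Since $m\neq\lambda$, the two claims contradict Lemma 3.4(2). \eop

{\bf The proof of Theorem 1.} \ Take $C=C_\beta$, so that $N=M(\beta)$ is reducible. The space $H_1(N;\Q)$ is the quotient of $H_1(M;\Q)$ by $[\beta]$, so $[\alpha]$ does not span it. By Theorem 5.1, $\alpha$ can be isotoped off a meridian of $C_\beta$. This meridian is not $\beta$, because $\Delta(\alpha,\beta)>0$. By Lemma 2.1(2), it bounds a once-punctured torus $T$ containing $\beta$. Now $\alpha$ misses $\partial T$ and must meet $\beta$, so $\alpha\subset T$.

Neither slope is parallel to $\partial T$, since they have positive distance. So both are non-separating, and their distance in $\hat T$ is also $\Delta(\alpha,\beta)$. By Lemma 3.3, they are reducing slopes on the torus $\hat T\subset\partial M(\partial T)$. If $\partial T$ is not reducing, then $M(\partial T)$ is irreducible, and Lemma 3.4(1) gives $\Delta(\alpha,\beta)=1$. \hfill$\Box$(Theorem 1)

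\medskip
{\bf The proof of Corollary 2.} \ Let $\alpha$ and $\beta$ be reducing, with $\alpha$ separating. Then $[\alpha]=0$ and $b_1(M)\geq2$, so $[\alpha]$ and $[\beta]$ do not span $H_1(M;\Q)$. If $\Delta(\alpha,\beta)>0$, the preceding proof shows that $\alpha$ is non-separating, a contradiction. \hfill$\Box$(Corollary 2)

\section{Proof of Theorem 3}

The conclusion of Theorem 3 holds for disjoint slopes and for slopes in a common once-punctured torus. By Theorem 1 and Comment 1, it remains to rule out the following situation.

\medskip
{\bf In this section, $\partial M=F$ has genus two, and $\alpha$, $\beta$ are non-separating, reducing slopes in minimal position which have intersection points of both signs.}

\medskip
In particular, $\alpha$ and $\beta$ intersect and do not lie in a common once-punctured torus. So $M(\alpha)$ is $\partial$-irreducible, by result (2) of the Introduction.

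Among the reducing spheres of $M(\alpha)=M\cup_FC_\alpha$ which meet $C_\alpha$ in disks, choose one, $\hat P$, with the least number $p$ of disks. Put $P=\hat P\cap M$. Then $p\geq1$, and all components of $\partial P$ are meridians of $C_\alpha$. Isotope $P$ so that $\partial P$ meets $\beta$ minimally. Waves are taken with respect to $\beta$, as in Section 2.

\medskip
{\bf Lemma 6.1.} \ {\it Each component of $\partial P$ contains at least two waves, and some component is isotopic to $\alpha$.}

{\bf Proof.} \ By Lemma 2.1(2), a component of $\partial P$ is isotopic to $\alpha$ or bounds a once-punctured torus containing $\alpha$. A curve of the second kind must meet $\beta$, for otherwise $\beta$ would lie in that torus. It is also separating. So every component meets $\beta$ with both signs. The sign changes at least twice along the component, and each change gives a wave.

Suppose that all components are of the second kind. Since $g(F)=2$, they are parallel to one separating slope $\delta$. Then $\hat P$ can be taken to lie in $M(\delta)\subset M(\alpha)$, so $\delta$ is reducing. As $\Delta(\delta,\beta)>0$, this contradicts Corollary 2. \eop

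{\bf Lemma 6.2.} \ {\it $P$ is incompressible and $\partial$-incompressible.}

{\bf Proof.} \ A compression of $P$ would split $\hat P$ into two spheres with fewer disks, one of them reducing. A $\partial$-compression along an arc joining different components of $\partial P$ would give an isotopy of $\hat P$ which merges two disks into one. Both contradict the choice of $p$.

Consider a $\partial$-compression along an essential arc with both ends on one component $e$. It gives planar surfaces $P_1$ and $P_2$, each with at most $p-1$ boundary curves. Let $e_i\subset\partial P_i$ be the new curve, so that $e$, $e_1$, $e_2$ bound a pair of pants in $F$. The other curves of $\partial P_i$ are meridians, so $e_i$ is null-homotopic in $M(\alpha)$. By Lemma 6.1, $e_i$ is disjoint from a copy of $\alpha$. It is therefore homotopic in $C_\alpha$ into $\partial M(\alpha)$. Since $\partial M(\alpha)$ is incompressible, $e_i$ bounds a disk in $C_\alpha$.

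Choose these two disks disjoint from each other and from $\hat P$. Then $P_1$ and $P_2$ cap off to spheres with fewer than $p$ disks. The pair of pants and the disks bounded by $e$, $e_1$, $e_2$ cut off a ball from $C_\alpha$. So $\hat P$ is isotopic to the two spheres joined by a tube, and one of them is reducing. This again contradicts the choice of $p$. \eop

We quote Taylor's theorem in the form needed here. Its hypothesis that the sutured manifold be taut holds by [T, Lemma 4.1].

\medskip
{\bf Lemma 6.3} (Taylor [T, Theorem 2.1]). \ {\it Let $M$ be simple with $\partial M=F$ of genus two. Let $\gamma=\beta\cup\gamma_1\cup\gamma_2$ consist of three non-separating curves which cut $F$ into two pairs of pants. Let $P\subset M$ be a connected orientable surface whose boundary meets $\gamma$ minimally and meets $\beta$. Then one of the following holds.

(a) $P$ is compressible, or there is a disk with interior disjoint from $P$ whose boundary is the union of an arc in $P$ and an arc in $\beta$.

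(b) The pair consisting of $M(\beta)$ and the cocore of its 2-handle has a connected summand which is a lens space with its core.

(c) The sutured manifold $(M(\beta),\gamma_1\cup\gamma_2)$ is taut; in particular $M(\beta)$ is irreducible.

(d) $-2\chi(P)+|\partial P\cap\gamma|\geq2|\partial P\cap\beta|$.} \eop

{\bf The proof of Theorem 3.} \ Let $n=|\partial P\cap\beta|$, and let $w$ be the number of waves of $\partial P$. By Lemma 6.1, $w\geq2p$.

The circles $\partial d_1$ and $\partial d_2$ carry equally many endpoints, so there are waves at both. By Lemma 2.1(1), their loops are essential in the torus $G$. The waves at $d_1$ lie in the annulus complementary to $d_2$ and one wave at $d_2$, so they form a single parallel family. The same holds at $d_2$. The complement in $G_0$ of the two bands containing these families is a pair of annuli. Let $\gamma_1$ and $\gamma_2$ be their cores, chosen so that each of the other $n-w$ arcs of $\partial P\cap G_0$ crosses $\gamma_1\cup\gamma_2$ once. Then Lemma 6.3 applies, with
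$$|\partial P\cap\gamma|=2n-w.$$

Consider (a). By Lemma 6.2, there must be a disk of the kind described, and its arc in $P$ must be inessential. Since $F$ is incompressible, this gives a bigon between $\partial P$ and $\beta$, contrary to minimality.

In (b), the summing sphere meets $M$ in an incompressible annulus with boundary parallel to $\beta$. This annulus is $\partial$-parallel. So the side of the sphere away from $\partial M(\beta)$ is a ball, not a punctured lens space.

Case (c) is impossible because $\beta$ is reducing. Finally, (d) reads
$$(2p-4)+(2n-w)\geq2n,$$
that is, $w\leq2p-4$. This contradicts $w\geq2p$. \hfill$\Box$(Theorem 3)

\end{document}
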